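\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\comma}{\mathbin{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\qCat}{\underline{\smash[b]{\mathrm{qCat}}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rec}[thm]{Recall}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}

\title{Pointwise absolute lifting via contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18N60; Secondary 18A40, 55U10}

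\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Riehl and Verity that absolute lifting diagrams in the 2-category of quasi-categories can be constructed, and recognised, one vertex at a time. We work throughout with the contracting homotopy that defines a terminal object. The only results assumed, beyond the description of the homotopy category, are Joyal's theorems on exponentials and on special outer horns. The argument needs no slices, mapping spaces, cocartesian fibrations, or model structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A functor between ordinary categories has a right adjoint as soon as each object of its codomain receives a universal arrow, for the universal properties dictate what the adjoint must do to morphisms. The same holds for quasi-categories, whose category theory was developed by Andr\'e Joyal \cite{Joyal02,Joyal08} and Jacob Lurie \cite{HTT}. Here the statement has more content, since the adjoint must be defined on simplices of every dimension.

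Emily Riehl and Dominic Verity proved a general form of this principle, which covers limits as well as adjoints. Given functors $B\xrightarrow{f}A\xleftarrow{g}C$ of quasi-categories, $g$ has an absolute right lifting through $f$ if and only if the comma quasi-category $f\comma gc$ has a terminal object for every vertex $c$ of $C$ \cite[6.1.4]{RV}. Moreover, a given triangle is an absolute right lifting if and only if its restriction to each vertex is one \cite[6.1.8]{RV}. They return to these results in \cite[\S 12.2]{Elements}. Proofs for the case of adjoints may also be found in the book of Denis-Charles Cisinski \cite[6.1.11]{Cisinski} and in \cite[Tag 02J9]{Kerodon}.

Our purpose is to prove both statements directly from the definitions. In the 2-categorical sense, a vertex $t$ is terminal when there is a homotopy from the identity functor to the constant functor at $t$ whose component at $t$ is the identity. We call this homotopy a \emph{contraction}. Much of the length of the existing proofs goes into exchanging the contraction for another description of terminality, by slices or by mapping spaces, and into translating the outcome back into the 2-category. Neither exchange is necessary. A contraction fills spheres by itself, and a contraction of the last fibre of a comma quasi-category over $\Delta^n$ extends to the whole by composing two homotopies. The resulting lifting property constructs the absolute lifting and also verifies its universal property.

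\subsection{A comparison}

The proof in \cite{RV} passes through the equivalence of slices with fat slices (2.4.13 there), the agreement of two notions of terminal object (4.4.7), a lifting criterion for right adjoint right inverses (4.4.12), and the identification of absolute liftings with fibred adjunctions (5.1.12). The last of these rests in turn on the representability theory of \S 3.5 and \S 5.1 of that paper. None of these results is needed below.

The closest earlier argument that we know is Lurie's \cite[2.4.4.9]{HTT}, whose dual shows that a cocartesian fibration with terminal objects in its fibres has a terminal section. The plan of restricting to a simplex, filling spheres there, and inducting over cells is taken from that proof and from \cite{RV}. To reach the present theorem by Lurie's route, one must also show that $f\comma g\to C$ is a cocartesian fibration \cite[2.4.7.12]{HTT}, compute mapping spaces in such a fibration \cite[2.4.4.2]{HTT}, characterise terminal objects by mapping spaces \cite[1.2.12.4]{HTT}, and compare this notion of terminal object with the 2-categorical one. Our contribution is to replace all of this by the elementary Lemmas \ref{lem:spheres} and \ref{lem:fibre}, and to treat the converse with a single inner horn.

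The individual devices are familiar. The statement of Lemma \ref{lem:spheres} is known \cite[4.4.7]{RV}, \cite[\S 4.3]{Cisinski}, and the proof given here uses the classical triangulation of a prism, as in \cite[2.4.1.8]{HTT}. Lemma \ref{lem:squares} is the elementary part of the weak universal property of comma objects \cite[3.3.18]{RV}. The horn in Lemma \ref{lem:converse} comes from Joyal's argument that slice projections reflect isomorphisms \cite{Joyal02}.

\subsection{Outline}

In section \ref{sec:background}, we give the definitions and state the results that we assume. In section \ref{sec:spheres}, we establish the lifting property of the projection $f\comma g\to C$. In section \ref{sec:pointwise}, we deduce the theorem and its corollary.

\section{Background on quasi-categories}\label{sec:background}

Throughout, $A$, $B$, $E$, and $F$ denote quasi-categories, and $f\colon B\to A$ is a fixed functor.

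\subsection{Homotopies and horns}

\begin{ntn}[spheres and homotopies]
A \emph{sphere} in $E$ is a map $\partial\Delta^n\to E$, and a \emph{filler} is an extension of it to $\Delta^n$. We write $\Lambda^{n,k}\subset\Delta^n$ for the horn that omits the face opposite the vertex $k$.

A \emph{homotopy} between maps $X\to Y$ is an edge $\alpha$ of the exponential $Y^X$, that is, a map $X\times\Delta^1\to Y$. Its restriction along $x\colon X'\to X$ is written $\alpha x$. When $x$ is a vertex, this edge of $Y$ is the \emph{component} of $\alpha$ at $x$. The symbol $!$ denotes any map to $\Delta^0$, so that $y!$ is the constant map at the vertex $y$.
\end{ntn}

\begin{rec}[the homotopy category]\label{rec:ho}
The objects of the homotopy category $hE$ are the vertices of $E$. Every arrow is represented by an edge, and identities are represented by degenerate edges. Three edges satisfy $\gamma=\beta\cdot\alpha$ in $hE$ if and only if there is a 2-simplex whose faces $0,1,2$ are $\beta,\gamma,\alpha$ \cite[\S 1.2.3]{HTT}. Since $\Delta^1\times\Delta^1$ consists of two 2-simplices glued along a diagonal, four edges bound a square $\Delta^1\times\Delta^1\to E$ if and only if they form a commutative square in $hE$.
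\end{rec}

\begin{rec}[two theorems of Joyal]\label{rec:joyal}
We assume the following.
\begin{enumerate}[label=(\alph*)]
\item For any inclusion $K\subset L$ of simplicial sets, the restriction map $A^L\to A^K$ is an \emph{inner fibration}: it has the right lifting property against inner horn inclusions. In particular, $A^L$ is a quasi-category \cite[2.3.2.5]{HTT}.
\item For $m\geq 2$, a horn $\Lambda^{m,m}\to E$ has a filler if its edge from $m-1$ to $m$ is invertible in $hE$ \cite[1.3]{Joyal02}.
\end{enumerate}
\end{rec}

\subsection{Absolute liftings, terminal objects, and comma objects}

The 2-category $\qCat_2$ has quasi-categories as its objects and the categories $h(B^X)$ as its hom-categories. We use the same letter for a 2-cell and for a homotopy chosen to represent it. The next three definitions are those of \cite{RV}.

\begin{defn}[absolute right liftings]\label{defn:lifting}
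A triangle
\[
\xymatrix{ \ar@{}[dr]|(.7){\Downarrow\lambda} & B\ar[d]^f \\ C\ar[ur]^{\ell}\ar[r]_g & A}
\]
in $\qCat_2$ is an \emph{absolute right lifting} of $g$ through $f$ if, for all functors $b\colon X\to B$ and $c\colon X\to C$ of quasi-categories and every 2-cell $\chi\colon fb\To gc$, there is a unique 2-cell $\tau\colon b\To\ell c$ with $\chi=\lambda c\cdot f\tau$.

This property evidently passes to the restriction of the triangle along any functor into $C$. We say that it holds \emph{pointwise} if it holds for the restriction $(\ell c,\lambda c)$ to each vertex $c\colon\Delta^0\to C$.
\end{defn}

\begin{defn}[terminal objects]
A vertex $t$ of $E$ is \emph{terminal} if $t\colon\Delta^0\to E$ is right adjoint to $!\colon E\to\Delta^0$ in $\qCat_2$. The counit and one triangle identity carry no information. So $t$ is terminal just when there is a homotopy $\eta$ from $\id_E$ to $t!$ with $\eta t=\id_t$ in $hE$. We call such an $\eta$ a \emph{contraction} of $E$ to $t$.
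\end{defn}

\begin{obs}[naturality]\label{obs:naturality}
Any homotopy $\eta$ from $\id_E$ to $t!$ carries an edge $e\colon t\to t$ to a square in $E$, which shows that $\eta t\cdot e=\eta t$ in $hE$. In particular, if $t$ is terminal then its only endomorphism in $hE$ is the identity.
\end{obs}

\begin{defn}[comma objects]
For a map $g\colon C\to A$ of simplicial sets, define $f\comma g$ by the pullback
\[
\xymatrix@C=4em{ f\comma g\ar[r]\ar[d]_{(p_1,p_0)} & A^{\Delta^1}\ar[d]^{(\mathrm{cod},\mathrm{dom})} \\ C\times B\ar[r]_{g\times f} & A\times A}
\]
Thus a map $X\to f\comma g$ is a triple $(c,b,\chi)$ consisting of maps $c\colon X\to C$ and $b\colon X\to B$ and a homotopy $\chi$ from $fb$ to $gc$. By \ref{rec:joyal}(a) the vertical maps are inner fibrations, so $f\comma g$ is a quasi-category whenever $C$ is.

The pullback of $p_1$ along $z\colon C'\to C$ is the projection $f\comma gz\to C'$. In particular, the fibre of $p_1$ over a vertex $c$ is $f\comma gc$. We call a vertex of $f\comma g$ \emph{fibrewise terminal} if it is terminal in the fibre that contains it.
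\end{defn}

\begin{lem}[homotopies in a comma object]\label{lem:squares}
Consider two maps $(c,b,\chi)$ and $(c',b',\chi')$ from $X$ to $f\comma g$, and homotopies $\kappa$ from $c$ to $c'$ and $\tau$ from $b$ to $b'$. There is a homotopy from the first map to the second with projections $\kappa$ and $\tau$ if and only if $g\kappa\cdot\chi=\chi'\cdot f\tau$ in $h(A^X)$.
\end{lem}

\begin{proof}
Such a homotopy is exactly a square $\Delta^1\times\Delta^1\to A^X$ with sides $\chi$, $g\kappa$, $f\tau$, and $\chi'$. Now apply \ref{rec:ho}.
\end{proof}

\section{Filling spheres}\label{sec:spheres}

In this section, we show that a lifting problem against $p_1\colon f\comma g\to C$ can be solved whenever the simplices to be lifted end at fibrewise terminal vertices.

\subsection{Contractions}

A contraction deforms any sphere to a constant one. We undo the deformation one vertex at a time, filling one horn at each step.

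\begin{lem}[contractions fill spheres]\label{lem:spheres}
If $t$ is terminal in $E$ and $n\geq 1$, then every sphere $u\colon\partial\Delta^n\to E$ with $u(n)=t$ has a filler.
\end{lem}

\begin{proof}
Let $\eta$ be a contraction and put $H=\eta u\colon\partial\Delta^n\times\Delta^1\to E$. For $-1\leq k\leq n$, let $j_k$ be the $n$-simplex of $\Delta^n\times\Delta^1$ with vertices
\[
(0,0),\dots,(k,0),(k+1,1),\dots,(n,1),
\]
and let $u_k$ be the sphere obtained by applying $H$ to the boundary of $j_k$. Then $u_{-1}$ is constant, and so has a filler, while $u_n=u$.

Suppose that $0\leq k\leq n$ and that $u_{k-1}$ has a filler. The $(n+1)$-simplex with vertices
\[
(0,0),\dots,(k,0),(k,1),\dots,(n,1)
\]
has $j_{k-1}$ as its face $k$ and $j_k$ as its face $k+1$. Each of its other proper faces misses some first coordinate and so lies in the domain of $H$. Therefore $H$ and the filler of $u_{k-1}$ define a horn $\Lambda^{n+1,k+1}\to E$ whose missing face has boundary $u_k$. If $k<n$ this horn is inner. If $k=n$ its last edge is $\eta t$, which is an identity in $hE$, so \ref{rec:joyal}(b) applies. In either case the horn has a filler, whose face $k+1$ fills $u_k$.
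\end{proof}

\begin{lem}[contractions extend from the last fibre]\label{lem:fibre}
Let $\sigma\colon\Delta^n\to A$ be a simplex, let $E=f\comma\sigma$, and let $F\subset E$ be the fibre over the vertex $n$. A terminal vertex $t$ of $F$ is terminal in $E$.
\end{lem}

\begin{proof}
Write $\id_E$ as a triple $(p_1,p_0,\psi)$. The inequalities $i\leq n$ give a homotopy $\kappa$ from $p_1\colon E\to\Delta^n$ to $n!$. Choose an edge $\psi'$ of $A^E$ that represents $\sigma\kappa\cdot\psi$. The map $r=(n!,p_0,\psi')\colon E\to E$ takes values in $F$, and Lemma \ref{lem:squares}, with $\tau$ the constant homotopy, provides a homotopy from $\id_E$ to $r$. If $\eta$ contracts $F$ to $t$, then $\eta r$ is a homotopy from $r$ to $t!$.

Composing these in the quasi-category $E^E$, we obtain a homotopy from $\id_E$ to $t!$. Its component at $t$ is an edge $t\to t$, which lies in $F$ because the only edge $n\to n$ in $\Delta^n$ is degenerate. By Observation \ref{obs:naturality}, this component is the identity in $hF$, and hence in $hE$.
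\end{proof}

\subsection{A lifting property}

\begin{prop}\label{prop:lifting}
Let $K\subset L$ be a simplicial subset containing all vertices of $L$. A commutative square
\[
\xymatrix{ K\ar[r]^-{s}\ar[d] & f\comma g\ar[d]^{p_1} \\ L\ar[r]\ar@{-->}[ur] & C}
\]
has a diagonal filler provided that, for each simplex of $L$ not in $K$, the map $s$ carries its last vertex to a fibrewise terminal vertex.
\end{prop}

\begin{proof}
We may attach the non-degenerate simplices of $L$ outside $K$ in order of dimension, so it suffices to treat the inclusion $\partial\Delta^n\subset\Delta^n$ with $n\geq 1$. Let $\sigma$ be the composite $\Delta^n\to C\to A$. After pulling back to $\Delta^n$, the task is to extend a section of $p_1\colon f\comma\sigma\to\Delta^n$ from $\partial\Delta^n$ to $\Delta^n$. The last vertex of this sphere is terminal in $f\comma\sigma$ by Lemma \ref{lem:fibre}, so the sphere has a filler by Lemma \ref{lem:spheres}. The filler is a section, since a map $\Delta^n\to\Delta^n$ that fixes every vertex is the identity.
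\end{proof}

\section{Pointwise universal properties}\label{sec:pointwise}

Now let $g\colon C\to A$ be a functor of quasi-categories. A triangle $(\ell,\lambda)$ as in Definition \ref{defn:lifting}, with a chosen representative for $\lambda$, is the same thing as a section $(\id_C,\ell,\lambda)$ of $p_1\colon f\comma g\to C$. We show that the absolute right liftings are the sections whose vertices are fibrewise terminal.

\subsection{Constructing and recognising absolute liftings}

\begin{lem}[terminal vertices give absolute liftings]\label{lem:universal}
If $(\ell c,\lambda c)$ is terminal in $f\comma gc$ for every vertex $c$ of $C$, then $(\ell,\lambda)$ is an absolute right lifting of $g$ through $f$.
\end{lem}

\begin{proof}
Given $b\colon X\to B$, $c\colon X\to C$, and $\chi\colon fb\To gc$, consider the two maps
\[
u=(c,b,\chi)\qquad\text{and}\qquad v=(c,\ell c,\lambda c)
\]
from $X$ to $f\comma g$. By Lemma \ref{lem:squares}, an edge $\tau\colon b\to\ell c$ of $B^X$ satisfies $\chi=\lambda c\cdot f\tau$ in $h(A^X)$ if and only if it is the image under $p_0$ of a homotopy from $u$ to $v$ lying over the constant homotopy at $c$.

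For $m\geq 1$, the subset $X\times\partial\Delta^m$ contains all vertices of $X\times\Delta^m$, and every simplex outside it ends in $X\times\{m\}$. The vertices in the image of $v$ are fibrewise terminal. So Proposition \ref{prop:lifting} solves every lifting problem
\[
\xymatrix{ X\times\partial\Delta^m\ar[rr]\ar[d] & & f\comma g\ar[d]^{p_1} \\ X\times\Delta^m\ar[r]\ar@{-->}[urr] & X\ar[r]_c & C}
\]
whose top map restricts to $v$ on $X\times\{m\}$.

Taking $m=1$, with ends $u$ and $v$, shows that a factorisation $\tau$ exists. Given two factorisations $\tau$ and $\tau'$, take $m=2$. Place the corresponding homotopies from $u$ to $v$ on the edges $\{0,2\}$ and $\{1,2\}$, and the constant homotopy at $u$ on the edge $\{0,1\}$. The solution projects to a 2-simplex of $B^X$ showing that $\tau=\tau'\cdot\id_b$ in $h(B^X)$.
\end{proof}

\begin{lem}[absolute liftings give terminal vertices]\label{lem:converse}
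If $(\ell,\lambda)$ is an absolute right lifting of a vertex $a\colon\Delta^0\to A$ through $f$, then $t=(\ell,\lambda)$ is terminal in $F=f\comma a$.
\end{lem}

\begin{proof}
Suppose that $\beta$ is an $m$-simplex of $B^X$ and that $\theta$ is an $(m+1)$-simplex of $A^X$ with last face $f\beta$ and last vertex $a!$. Restricting $\theta$ along the map $\Delta^m\times\Delta^1\to\Delta^{m+1}$ given by $(i,0)\mapsto i$ and $(i,1)\mapsto m+1$ yields an $m$-simplex $\langle\beta,\theta\rangle$ of $F^X$. For $i\leq m$, its face $i$ is obtained in the same way from the faces $i$ of $\beta$ and $\theta$.

Write $\id_F=(!,p_0,\psi)$. The universal property of $\lambda$ gives an edge $\tau\colon p_0\to\ell!$ of $B^F$ with $\psi=\lambda!\cdot f\tau$. If $\theta$ is a 2-simplex of $A^F$ witnessing this equation, then $\eta=\langle\tau,\theta\rangle$ is a homotopy from $\id_F$ to $t!$. It remains to show that $\eta t=\id_t$ in $hF$.

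The 2-simplex $\theta t$ shows that $\lambda=\lambda\cdot f(\tau t)$, so $\tau t=\id_\ell$ in $hB$ by uniqueness of factorisations. Hence there is a 2-simplex $\omega$ of $B$ whose face $0$ is $\tau t$ and whose other two edges are degenerate. Form the inner horn $\Lambda^{3,2}\to A$ whose face $0$ is $\theta t$, whose face $1$ is the degenerate 2-simplex witnessing $\lambda=\lambda\cdot\id_{f\ell}$, and whose face $3$ is $f\omega$. If $\Theta$ is a filler, then the 2-simplex $\langle\omega,\Theta\rangle$ of $F$ has face $0$ equal to $\eta t$ and face $1$ degenerate at $t$. Its face $2$ is thus an edge $e\colon t\to t$ with $\eta t\cdot e=\id_t$. By Observation \ref{obs:naturality}, $\eta t=\eta t\cdot e=\id_t$.
\end{proof}

\begin{thm}[{Riehl--Verity \cite[6.1.4]{RV}}]\label{thm:pointwise}
Let $B\xrightarrow{f}A\xleftarrow{g}C$ be functors of quasi-categories. An absolute right lifting of $g$ through $f$ exists if and only if $f\comma gc$ has a terminal object for every vertex $c$ of $C$.
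\end{thm}

\begin{proof}
An absolute right lifting of $g$ restricts to one of each vertex $gc$, which gives a terminal object of $f\comma gc$ by Lemma \ref{lem:converse}.

Conversely, a choice of terminal object in each $f\comma gc$ is a section of $p_1$ over the 0-skeleton of $C$. Proposition \ref{prop:lifting} extends it to a section over $C$, and this section is an absolute right lifting by Lemma \ref{lem:universal}.
\end{proof}

\begin{cor}[{\cite[6.1.8]{RV}}]\label{cor:pointwise}
A triangle $(\ell,\lambda)$ is an absolute right lifting of $g$ through $f$ if and only if it is one pointwise.
\end{cor}

\begin{proof}
Necessity was noted in Definition \ref{defn:lifting}. For sufficiency, apply Lemma \ref{lem:converse} at each vertex of $C$ and then Lemma \ref{lem:universal}.
\end{proof}

The corresponding results for absolute left liftings and initial objects follow on passing to opposite quasi-categories.

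\subsection{Variants and special cases}

Nothing in this subsection is used in the proofs above.

\begin{rmk}[other forms of the hypothesis]
Joyal calls $t\in E$ terminal when it satisfies the conclusion of Lemma \ref{lem:spheres}. Such a vertex also admits a contraction. Define it to be $\id_E$ on $E\times\{0\}$ and constant at $t$ on $E\times\{1\}\cup\{t\}\times\Delta^1$, and extend cell by cell, noting that each remaining simplex of $E\times\Delta^1$ ends at a vertex sent to $t$. So Theorem \ref{thm:pointwise} may be read with either definition.

The statement in \cite{RV} also names the slice $f_{/gc}=B\times_A A_{/gc}$ as an equivalent model of $f\comma gc$. The standard equivalence between the two is the pullback along $f$ of the equivalence of right fibrations given by the dual of \cite[4.2.1.5]{HTT}. Equivalences preserve terminal objects, because adjunctions compose, so the hypothesis may be checked in either model.
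\end{rmk}

\begin{ex}[adjoints and limits]
An absolute right lifting of $\id_A$ through $f$ is the same thing as a right adjoint of $f$ with its counit. Thus $f$ has a right adjoint if and only if every $f\comma a$ has a terminal object. Taking $f$ to be the constant diagram functor $B\to B^J$ shows that a family of $J$-shaped diagrams in $B$ has a functorial choice of limits as soon as each of its members has a limit.
\end{ex}

\begin{ex}[pointwise isomorphisms]
When $f=\id_A$, a triangle $(\ell,\lambda)$ is an absolute right lifting if and only if $\lambda$ is invertible, by the ordinary Yoneda lemma in $h(A^C)$. Corollary \ref{cor:pointwise} then recovers Joyal's theorem that a natural transformation with invertible components is invertible \cite{Joyal08}. This theorem is an ingredient of the proof in \cite{RV}, but was not assumed here.
\end{ex}

\end{document}
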